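\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OL}{\mathcal{O}(1)}
\newcommand{\TV}{\hbox{\rm Tot.Var.}}
\newcommand{\qed}{{\hfill $\square$}\medskip}

\begin{document}
\title{The Glimm scheme in several space dimensions:\\
a sharp convergence criterion for scalar laws\\ and divergence for gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a conservation law in $d$ space dimensions,
$$
u_t+\sum_{i=1}^d f_i(u)_{x_i}=0,\qquad u(0,x)=\bar u(x),
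$$
approximated by the Glimm scheme, one coordinate direction at a time. We prove that the scheme converges for all scalar laws in all dimensions if and only if the sampling sequence is completely equidistributed. The low discrepancy sequences that give the best error bounds in one dimension all fail in the plane. Independent samples give the mean convergence rate $\sqrt\eps$, which is optimal. For the Euler equations of a polytropic gas we prove that the scheme with independent samples diverges on a single planar shock of any strength, slightly oblique to the grid. The convergence proof uses no bound on the total variation. It rests on a comparison principle that reduces the problem to monotone planar waves.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the initial value problem
\begin{equation}\label{cl}
u_t+\sum_{i=1}^d f_i(u)_{x_i}=0,\qquad u(0,x)=\bar u(x),\qquad x\in\real^d .
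\end{equation}
For strictly hyperbolic systems with $d=1$, Glimm \cite{glimm} constructed global solutions of small variation by solving Riemann problems on a grid of size $\eps$ and sampling them at random points $\theta_1,\theta_2,\dots\in[0,1[$. Liu \cite{liu} showed that any equidistributed sequence can replace the random one. The best error bounds hold for sequences, such as van der Corput's, whose \emph{discrepancy}
$$
D_{m,n}\doteq\sup_{\lambda\in[0,1]}\Big|\lambda-\frac{\#\{m<\ell\le n:\ \theta_\ell<\lambda\}}{n-m}\Big|
$$
satisfies
\begin{equation}\label{disc}
D_{m,n}=\OL\cdot\frac{1+\log(n-m)}{n-m}.
\end{equation}
The $L^1$ error is then $o(1)\sqrt\eps\,|\log\eps|$. See Bressan and Marson \cite{bm} for genuinely nonlinear or linearly degenerate fields, Ancona and Marson \cite{am} for fields with inflection manifolds, and Modena and Bianchini \cite{mb} for the general case.

In 1976 Chorin \cite{chorin} extended the scheme to several dimensions by operator splitting. Colella \cite{colella} found numerically that in gas dynamics this produces errors of order one near shocks oblique to the grid, and Roe \cite{roe} studied the effect of splitting on linear discontinuities. The convergence theorems known to us concern other algorithms. Crandall and Majda \cite{cm} treat the splitting of scalar laws with exact or monotone conservative solvers. Gallou\"et, Hurisse and Kokh \cite{ghk,gh} treat a Glimm-like scheme for the linear transport of fronts. We know of no proof of convergence, or of divergence, for the split Glimm scheme applied to a nonlinear equation. This paper provides both.

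We begin with scalar equations. After an affine change of $u$ and a linear change of $(t,x)$, we may assume that $\bar u$ is a Borel function with values in $[0,1]$ and that
\begin{description}
\item[{\rm (H)}] $f_i\in\mathcal C^1([0,1])$ and $0\le f_i'\le 1$, for $i=1,\dots,d$.
\end{description}
No convexity is required. Let $u$ be the Kruzhkov entropy solution of \eqref{cl}. Let $R_i(x/t;a,b)$ be the entropy solution of the one-dimensional Riemann problem with flux $f_i$, left state $a$ and right state $b$, taken right continuous in $x/t$. With $e_1,\dots,e_d$ the canonical basis, a \emph{sweep} in the $i$-th direction is the map
\begin{equation}\label{sweep}
(G_{i,\theta}w)(x)\doteq R_i\big(\theta;\,w(x-\eps e_i),\,w(x)\big).
\end{equation}
The $\ell$-th sweep uses the sample $\theta_\ell$ and the direction $i\equiv\ell\pmod d$. A \emph{step} consists of $d$ sweeps, one in each direction. The approximate solution $u^\eps(t,\cdot)$ is obtained by applying the first $\lfloor t/\eps\rfloor$ steps to the averages of $\bar u$ on the cells $\eps(j+[0,1[^d)$, $j\in\integer^d$. In a frame moving with velocity $(\frac12,\dots,\frac12)$ this is the usual scheme on a staggered grid.

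\begin{definition}
A sequence $\{\theta_\ell\}_{\ell\ge1}\subset[0,1[$ is \emph{$k$-equidistributed} if the points $(\theta_{nk+1},\dots,\theta_{nk+k})$, $n\ge0$, are equidistributed in $[0,1]^k$. It is \emph{completely equidistributed} if this holds for every $k$.
\end{definition}

Almost every sequence is completely equidistributed, and explicit examples are known \cite[\S3.5]{knuth}. The multidimensional counterpart of Liu's theorem is the following.

\begin{theorem}\label{thm:main}
For a sequence $\{\theta_\ell\}\subset[0,1[$ the following are equivalent.
\begin{enumerate}
\item[(a)] The sequence is completely equidistributed.
\item[(b)] For every $d$, every flux satisfying (H), every almost everywhere continuous $\bar u$ and every $t\ge0$, one has $u^\eps(t)\to u(t)$ in $L^1_{loc}$ as $\eps\to0$.
\end{enumerate}
Under (a), the convergence holds almost everywhere for each $t$, and in $L^1_{loc}$ uniformly on bounded time intervals. If the sequence is not $d$-equidistributed, then (b) fails in dimension $d$ at $t=1$, for a $\mathcal C^\infty$ flux and the datum
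\begin{equation}\label{half}
\bar u=\chi_{\{x_1+\dots+x_d<0\}}.
\end{equation}
\end{theorem}

The sequences preferred in one dimension fail already in two.

\begin{theorem}\label{thm:plane}
Let $d=2$, and assume that $\sup_m D_{m,m+n}\to0$ as $n\to\infty$. Then there is a $\mathcal C^\infty$ flux satisfying (H) such that, for the datum \eqref{half}, $u^\eps(1)$ does not converge to $u(1)$ in $L^1_{loc}$.
\end{theorem}

This covers every sequence satisfying \eqref{disc} and every sequence $\ell\alpha$ mod~$1$ with $\alpha$ irrational. It also covers the use of one such sequence for each direction, or of the same one for both. Random samples, on the other hand, perform as well as in one dimension, where the next estimate is due to Lucier \cite{lucier}.

\begin{theorem}\label{thm:rate}
Assume (H), let $\bar u$ have bounded variation, and let the $\theta_\ell$ be independent and uniformly distributed. Then
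$$
\E\,\|u^\eps(t)-u(t)\|_{L^1}\le C_d\,\TV(\bar u)\,\big(\eps+\sqrt{\eps t}\,\big).
$$
The order $\sqrt\eps$ cannot be improved.
\end{theorem}

We turn to the two-dimensional Euler equations, with conserved quantities $U=(\rho,\rho v,E)$ and pressure $p=(\gamma-1)(E-\rho|v|^2/2)$, $\gamma>1$. The scheme is again \eqref{sweep}, with the classical Riemann solver. We call it \emph{defined} as long as all its Riemann solutions are free of vacuum and have wave speeds in $]0,1[$.

Fix a state $U^+$ with pressure $p^+$ and velocity $(\frac12,\frac12)$, that is, a gas at rest on the staggered grid. Fix $P_0>p^+$. For a unit vector $\nu$, let $U(t,x)$ be the planar shock that starts from $x\cdot\nu=0$ and advances into $U^+$ in the direction $\nu$, leaving behind a state $U^-$ with pressure $P_0$. We require only that its speed relative to the gas ahead be less than $\frac12$, so the Courant number may be arbitrarily small. Let $B$ be the disc of radius $2$ about the origin.

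\begin{theorem}\label{thm:euler}
Given $\gamma,U^+,P_0$, there is $\alpha_0>0$ with the following property. Let $\nu_1>0$, let $\nu_2/\nu_1$ be a rational number in $]0,\alpha_0[$, and let the $\theta_\ell$ be independent and uniformly distributed. Then there is $C$ such that, for all $\delta>0$,
$$
\limsup_{\eps\to0}\ \Prob\Big(U^\eps\text{ is defined on }[0,1]\ \text{ and }\ \sup_{t\le1}\|U^\eps(t)-U(t)\|_{L^1(B)}\le\delta\Big)\le C\delta .
$$
\end{theorem}

Thus refining the grid does not remove the failure at oblique shocks. The proof shows that the numerical shock heats part of the gas beyond the entropy of $U^-$, at a rate that does not vanish with $\eps$.

\medskip
The difficulty in Theorem \ref{thm:main} is that, for fixed $\theta$, a sweep is neither conservative nor continuous in $L^1$. If two adjacent rows carry almost identical shocks whose speeds lie on opposite sides of $\theta$, one shock moves and the other does not. The usual bound on the total variation is therefore lost. What remains is that a sweep preserves order. We first prove convergence for monotone planar waves, through an estimate on blocks of steps that is uniform in the wave. We then show that a monotone planar wave can always be inserted locally between the approximate solutions and a slightly larger exact solution.

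Passing to the limit by monotonicity is in the spirit of Barles and Souganidis \cite{bs}, and comparison arguments for solutions with shocks were developed by Giga \cite{giga}. Complete equidistribution plays a similar role in Chentsov's theorem on the simulation of Markov chains \cite{chentsov,cdo}. The proof of Theorem \ref{thm:rate} is Kuznetsov's argument \cite{kuz}, applied in the mean.

\section{Preliminaries}\label{sec:pre}

Throughout Sections \ref{sec:pre}--\ref{sec:comp} we assume (H), and $\OL$ denotes a quantity bounded in terms of $d$ only. In this section we allow $x\in\real^m$, and we allow $e_1,\dots,e_d$ in \eqref{sweep} to be any vectors of $\real^m$ with $|e_i|\le1$. The corresponding equation is
\begin{equation}\label{gen}
u_t+\sum_{i=1}^d e_i\cdot\nabla f_i(u)=0 .
\end{equation}
This includes planar waves. Indeed, on functions $w((x-x_0)\cdot\nu)$ with $|\nu|=1$, both \eqref{cl} and its scheme reduce to the case $m=1$, $e_i=\nu_i$.

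Let $S_t$ be the entropy semigroup of \eqref{gen}, and set $q_i(a,b)\doteq|f_i(a)-f_i(b)|$. We use the following standard facts \cite{kru,daf}. Entropy solutions are continuous in time with values in $L^1_{loc}$, and any two of them satisfy
\begin{equation}\label{kato}
|u-v|_t+\sum_i e_i\cdot\nabla q_i(u,v)\le0 .
\end{equation}
The $L^1$ contraction property and the comparison principle hold, globally and in cones of speed $d$. The total variation does not increase, and $\|S_tw-w\|_{L^1}\le d\,t\,\TV(w)$.

\begin{lemma}\label{lem:R}
The Riemann solver has the following properties.
\begin{enumerate}
\item $R_i(\theta;a,b)$ lies between $a$ and $b$, and is nondecreasing in $a$ and in $b$.
\item It is nonincreasing in $\theta$ if $a\ge b$, and nondecreasing in $\theta$ if $a\le b$. It equals $a$ if $\theta<\min f_i'$ and $b$ if $\theta\ge\max f_i'$, the extrema being taken between $a$ and $b$.
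\item For all $a,b,a',b'$,
\begin{equation}\label{cell}
\int_0^1\big|R_i(\theta;a,b)-R_i(\theta;a',b')\big|\,d\theta\le|b-b'|+q_i(a,a')-q_i(b,b').
\end{equation}
\end{enumerate}
\end{lemma}
\textbf{Proof.}
The first property follows from the comparison principle and right continuity. For $a\ge b$, the envelope construction of the Riemann solution gives
\begin{equation}\label{osher}
R_i(\theta;a,b)=\text{the smallest maximizer of }f_i(u)-\theta u\text{ on }[b,a].
\end{equation}
For $a\le b$ it gives the largest minimizer on $[a,b]$. This yields the second property. For the third, integrate the one-dimensional version of \eqref{kato} for the two Riemann solutions over $0<t<1$, $-1<x<2$.
\qed

In particular, sweeps preserve order and commute with translations. After $n$ steps, the value at $x$ depends only on the data in the closed ball of radius $dn\eps$ about $x$.

\begin{proposition}\label{pro:mean}
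Let $w:\real^m\to[0,1]$ be a Borel function with total variation $V<\infty$, where $m\le d$. Let $w^\ell$ be obtained from $w$ by $\ell$ sweeps with independent uniform samples. Then
$$
\E\,\|w^{dn}-S_{n\eps}w\|_{L^1}=\OL\cdot V\eps\sqrt n .
$$
\end{proposition}
\textbf{Proof.}
Integrating \eqref{cell} in $x$ we find, whenever $v-v'\in L^1$,
\begin{equation}\label{contr}
\int_0^1\|G_{i,\theta}v-G_{i,\theta}v'\|_{L^1}\,d\theta\le\|v-v'\|_{L^1}.
\end{equation}
Apply this to $w$ and its translates. Since $|G_{i,\theta}v-v|\le|v(\cdot-\eps e_i)-v|$, we obtain
\begin{equation}\label{meanbv}
\E\|w^\ell(\cdot+h)-w^\ell\|_{L^1}\le|h|V,\qquad \E\|w^\ell-w^{\ell-1}\|_{L^1}\le\eps V .
\end{equation}
Let $\zeta$ be a standard mollifier of radius $\delta$, write $u(t)=S_tw$, and set
$$
\Phi(v,v')\doteq\iint\zeta(x-y)\,|v(x)-v'(y)|\,dx\,dy .
$$
Take $\ell=kd+i$ with $1\le i\le d$. Inequality \eqref{cell} with $a'=b'=u(k\eps,y)$ gives
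\begin{multline*}
\E\,\Phi(w^\ell,u(k\eps))-\E\,\Phi(w^{\ell-1},u(k\eps))\\
\le\E\int_0^\eps\!\!\iint e_i\cdot\nabla\zeta(x-y)\;q_i\big(w^{\ell-1}(x-se_i),\,u(k\eps,y)\big)\,dx\,dy\,ds .
\end{multline*}
With $v=w^{(k+1)d}$, inequality \eqref{kato} for $u$ and the constant $v(x)$ gives
\begin{multline*}
\Phi(v,u((k+1)\eps))-\Phi(v,u(k\eps))\\
\le-\sum_i\int_0^\eps\!\!\iint e_i\cdot\nabla\zeta(x-y)\;q_i\big(v(x),\,u(k\eps+s,y)\big)\,dx\,dy\,ds .
\end{multline*}
Add these $d+1$ inequalities. Each $q_i$ is $1$-Lipschitz in both arguments. Hence, by \eqref{meanbv} and the Lipschitz continuity of $u$ in time, the mean of $\Phi$ grows by at most $\OL\cdot V\eps^2/\delta$ in one step. Since $\Phi(v,u(t))$ differs from $\|v-u(t)\|_{L^1}$ by at most $\delta V$, the mean error after $n$ steps is $\OL\cdot V(\delta+n\eps^2/\delta)$. Choose $\delta=\eps\sqrt n$.
\qed

\noindent\textbf{Proof of Theorem \ref{thm:rate}.}
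Averaging on cells changes $\bar u$ by $\OL\cdot\eps\,\TV(\bar u)$ in $L^1$. The estimate thus follows from \eqref{contr} and Proposition \ref{pro:mean}. For optimality take $f_1(u)=u/2$, the other fluxes zero, and $\bar u$ the characteristic function of the unit cube. After $n$ steps the discretized cube has moved by $\eps e_1$ times a binomial variable with parameters $(n,\frac12)$. The mean deviation of this variable from $n/2$ has order $\sqrt n$.
\qed

\section{The case of monotone planar waves}\label{sec:planar}

Fix a unit vector $\nu\in\real^d$, and take $m=1$, $e_i=\nu_i$. Let $\mathcal M$ be the set of nonincreasing functions $w:\real\to[0,1]$. It is invariant under the sweeps and under $S_t$.

A deterministic sample may be correlated with the current approximate solution. We therefore need an error bound that depends on the samples alone. For $\vartheta\in[0,1[^{dK}$, let $G_\vartheta$ be the composition of the $K$ steps that use these samples.

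\begin{lemma}\label{lem:block}
Let $\eps=1$. For every $\eta>0$ there are $K$ and a bounded, Riemann integrable function $\Lambda$ on $[0,1[^{dK}$ such that $\int\Lambda\le\eta$ and
\begin{equation}\label{block}
\|G_\vartheta w-S_Kw\|_{L^1}\le K\Lambda(\vartheta)\qquad\text{for all }\vartheta\text{ and all }w\in\mathcal M .
\end{equation}
\end{lemma}
\textbf{Proof.}
Fix $h,\beta>0$ with $1/\beta$ an integer. For $k\in\integer$ set
$$
J_k\doteq[kK,(k+1)K[\,,\qquad J_k^*\doteq[(k-d)K,(k+1+d)K[\,.
$$
On $J_k$, both $G_\vartheta w$ and $S_Kw$ depend only on the restriction of $w$ to $J_k^*$. Let $o_k$ be the drop of $w$ between the endpoints of $J_k^*$. Then $\sum_ko_k\le2d+1$. We distinguish two cases.

\smallskip\noindent\emph{1. Intervals with $o_k\le h$.}
Truncate $w$ outside $J_k^*$, so that it takes values in an interval $I$ of length $o_k$. Let $\lambda_i$ be a value of $f_i'$ on $I$, and let $\omega$ be a common modulus of continuity of the $f_i'$. By Lemma \ref{lem:R}, a sweep in the $i$-th direction is the translation by $\nu_i$ if $\theta<\lambda_i-\omega(h)$, and the identity if $\theta\ge\lambda_i+\omega(h)$. In all cases its result lies between these two.

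Let $D(\vartheta)$ be the largest of the discrepancies of the $d$ families of $K$ samples used in the $d$ directions. By induction on the sweeps, $G_\vartheta w$ lies between the two translates of $w$ by
$$
K\sum_i\lambda_i\nu_i\pm Kd\,\big(\omega(h)+D(\vartheta)\big).
$$
The same is true of $S_Kw$, because all its characteristic speeds are within $d\,\omega(h)$ of $\sum_i\lambda_i\nu_i$. Hence
\begin{equation}\label{small}
\|G_\vartheta w-S_Kw\|_{L^1(J_k)}\le2Kd\,\big(\omega(h)+D(\vartheta)\big)\,o_k .
\end{equation}
The function $D$ is continuous, and its mean tends to zero as $K\to\infty$ by the Glivenko--Cantelli theorem.

\smallskip\noindent\emph{2. Intervals with $o_k>h$.}
There are at most $(2d+1)/h$ of them. By translation we may assume $k=0$. Let $\mathcal F\subset\mathcal M$ consist of the right continuous step functions with values in $\beta\integer$ and jumps in $\beta K\integer\cap J_0^*$. Its cardinality is finite and independent of $K$. Set
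$$
Z(\vartheta)\doteq\frac1K\sum_{\phi\in\mathcal F}\|G_\vartheta\phi-S_K\phi\|_{L^1}.
$$
Rounding $w$ down and up, we find $\phi^\pm\in\mathcal F$ with $\phi^-\le w\le\phi^+$ on $J_0^*$ and $\|\phi^+-\phi^-\|_{L^1(J_0^*)}=\OL\cdot\beta K$. By comparison, on $J_0$ we have
$$
|G_\vartheta w-S_Kw|\le|G_\vartheta\phi^+-S_K\phi^+|+|G_\vartheta\phi^--S_K\phi^-|+|S_K\phi^+-S_K\phi^-| .
$$
Therefore
\begin{equation}\label{large}
\|G_\vartheta w-S_Kw\|_{L^1(J_0)}=\OL\cdot K\big(Z(\vartheta)+\beta\big).
\end{equation}
By Proposition \ref{pro:mean}, $\int Z=\OL\cdot\#\mathcal F/\sqrt K$.

Moreover, $Z$ is bounded and Riemann integrable. Indeed, $G_\vartheta\phi$ is a step function whose jumps lie in a finite set independent of $\vartheta$, and whose values near $\pm\infty$ are those of $\phi$. By Lemma \ref{lem:R}, each of its values is monotone in each coordinate of $\vartheta$, in a direction fixed by the sign of the corresponding $\nu_i$. Such functions are Riemann integrable, and $Z$ is a continuous function of finitely many of them.

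\smallskip
Summing \eqref{small} and \eqref{large} gives \eqref{block} with
$$
\Lambda=C_d\Big(\omega(h)+D+\frac{\beta+Z}{h}\Big).
$$
Choose first $h$, then $\beta$, and finally $K$.
\qed

\begin{proposition}\label{pro:planar}
Let $\{\theta_\ell\}$ be completely equidistributed and let $w\in\mathcal M$. Let $\eps\to0$ along a sequence, and let $n_\eps\le n_\eps'$ be nonnegative integers with $\eps n_\eps\to t$ and $\eps n_\eps'\to t+\tau$. If $w^\eps$ is obtained from $w$ by the steps numbered $n_\eps+1,\dots,n_\eps'$, then $\|w^\eps-S_\tau w\|_{L^1}\to0$.
\end{proposition}
\textbf{Proof.}
Take $K,\Lambda$ from Lemma \ref{lem:block}, and cut the whole sampling sequence into consecutive blocks $\vartheta_1,\vartheta_2,\dots$ of length $dK$. By rescaling, the $b$-th block deviates from $S_{K\eps}$ by at most $K\eps\Lambda(\vartheta_b)$ on every element of $\mathcal M$. At most $2K$ of the steps considered lie in incomplete blocks, and each deviates from $S_\eps$ by at most $2d\eps$. Since $S_t$ is a contraction,
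$$
\|w^\eps-S_{(n_\eps'-n_\eps)\eps}w\|_{L^1}\le4dK\eps+K\eps\sum_{n_\eps/K<b\le n_\eps'/K}\Lambda(\vartheta_b).
$$
The $\vartheta_b$ are equidistributed, so the right hand side tends to $\tau\int\Lambda\le\tau\eta$. As $\eta$ is arbitrary, the claim follows.
\qed

\section{A new comparison principle}\label{sec:comp}

We return to \eqref{cl}, with a completely equidistributed sequence. Define the upper limit
$$
u^*(t,x)\doteq\limsup_{\eps\to0,\ (t',x')\to(t,x)}u^\eps(t',x').
$$
Let $v$ be any entropy solution with values in $[0,1]$.

\begin{definition}
We say that $v$ \emph{dominates $u^*$ with margin $r$} at time $t$ if, for almost every $y$,
$$
u^*(t,x)\le v(t,y)\qquad\text{for all }x\text{ with }|x-y|<r .
$$
\end{definition}

Finite propagation speed alone would allow the margin to decrease by an amount of order $\tau$ in time $\tau$. The key point is that the loss is only of order $\tau^2$.

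\begin{lemma}\label{lem:margin}
Let $\tau>0$, $L\doteq2d\tau$ and $r^2>8L^2$. If $v$ dominates $u^*$ with margin $r$ at time $t$, then it does so with margin $r'\doteq\sqrt{r^2-4L^2}$ at time $t+\tau$.
\end{lemma}
\textbf{Proof.}
Let $y_0$ be a Lebesgue point of $v(t+\tau,\cdot)$, and let $a\doteq|y_0-x_0|<r'$. We must show that $u^*(t+\tau,x_0)\le v(t+\tau,y_0)$. Write $y_0-x_0=a\nu$ with $|\nu|=1$, and choose $\kappa>0$ with $a+\kappa<r'$. Define $w\in\mathcal M$ by
$$
w(s)\doteq\sup\big\{u^*(t,x):\ |x-x_0|\le L,\ (x-x_0)\cdot\nu\ge s\big\},\qquad\sup\emptyset\doteq0 .
$$
Let $S$ be the planar semigroup in the direction $\nu$, and let $W$ be a nonincreasing representative of $S_\tau w$. We claim that
\begin{equation}\label{sandwich}
u^*(t+\tau,x_0)\le W(-\kappa/2)\le v(t+\tau,y_0).
\end{equation}

\noindent\emph{1. The exact solution lies above the planar wave.}
Suppose that $|x-x_0|\le L$, $|y-y_0|\le L$ and $(x-x_0)\cdot\nu\ge(y-y_0)\cdot\nu-\kappa$. Then
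$$
-r'<-2L\le(y-x)\cdot\nu\le a+\kappa<r' ,
$$
and the component of $y-x$ orthogonal to $\nu$ has length at most $2L$. Hence $|y-x|<r$. The hypothesis therefore gives
$$
v(t,y)\ge w\big((y-y_0)\cdot\nu-\kappa\big)\qquad\text{for a.e. }y\text{ with }|y-y_0|\le L .
$$
By the local comparison principle, $v(t+\tau,y)\ge W((y-y_0)\cdot\nu-\kappa)$ for a.e. $y$ with $|y-y_0|<d\tau$. Averaging on small balls about $y_0$ yields the second inequality in \eqref{sandwich}.

\smallskip\noindent\emph{2. The approximate solutions lie below it.}
For $\eta>0$ set $w_\eta\doteq\min\{1,\,w(\cdot-\eta)+\eta\}$. For all small $\eps$,
\begin{equation}\label{below}
u^\eps(t,x)\le w_\eta\big((x-x_0)\cdot\nu\big)\qquad\text{if }|x-x_0|\le L .
\end{equation}
Otherwise \eqref{below} fails at points $x_\eps\to x$, along a sequence $\eps\to0$. Then eventually
$$
u^\eps(t,x_\eps)>w\big((x-x_0)\cdot\nu\big)+\eta\ge u^*(t,x)+\eta ,
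$$
against the definition of $u^*$.

Now choose $\eps\to0$ and $(t_\eps,x_\eps)\to(t+\tau,x_0)$ with $u^\eps(t_\eps,x_\eps)\to u^*(t+\tau,x_0)$. Let $w^\eps$ be obtained from $w_\eta$ by the planar steps numbered $\lfloor t/\eps\rfloor+1,\dots,\lfloor t_\eps/\eps\rfloor$. For small $\eps$, the value $u^\eps(t_\eps,x_\eps)$ depends only on the values of $u^\eps(t,\cdot)$ in the ball where \eqref{below} holds. Since the scheme preserves order and $w^\eps$ is nonincreasing,
$$
u^\eps(t_\eps,x_\eps)\le w^\eps\big((x_\eps-x_0)\cdot\nu\big)\le\frac4\kappa\int_{-\kappa/2}^{-\kappa/4}w^\eps(s)\,ds .
$$
Let $\eps\to0$ using Proposition \ref{pro:planar}. Then let $\eta\to0$, so that $S_\tau w_\eta\to W$ in $L^1_{loc}$. We find that $u^*(t+\tau,x_0)$ is at most the mean of $W$ on $[-\kappa/2,-\kappa/4]$. This yields the first inequality in \eqref{sandwich}.
\qed

\section{Wave tracing for correlated samples}\label{sec:wt}

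For the datum \eqref{half}, the value of $u^\eps$ on a cell depends only on the sum $j$ of its indices. We are thus led to the recursion
$$
W_j^\ell=R_i\big(\theta_\ell;W_{j-1}^{\ell-1},W_j^{\ell-1}\big),\qquad W_j^0=\chi_{\{j\le0\}},\qquad i\equiv\ell\pmod d .
$$
The sequence $W^\ell$ is nonincreasing, equals $1$ for $j\le0$ and $0$ for $j>\ell$, and satisfies
\begin{equation}\label{one}
W_j^{\ell-1}\le W_j^\ell\le W_{j-1}^{\ell-1}.
\end{equation}

\begin{definition}
The sampling sequence is \emph{unbiased} for the flux $f=(f_1,\dots,f_d)$ if the quantities $M_n\doteq\sum_{j>0}W_j^{dn}$ satisfy
$$
\lim_{n\to\infty}\frac{M_n}n=\sigma(f)\doteq\sum_i\big(f_i(1)-f_i(0)\big).
$$
\end{definition}

This condition is necessary for convergence at $t=1$ with the datum \eqref{half}. Indeed, the cell averages of \eqref{half} lie between $W^0$ and its translate by $d$ sites. Hence, for $\eps=1/n$, the integral of $u^\eps(1)-\bar u$ over $\real\times[0,1]^{d-1}$ is $M_n/n+o(1)$. The integral of $u(1)-\bar u$ is $\sigma(f)$, and both integrands vanish outside a fixed bounded part of this set.

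We shall work with continuous, piecewise affine fluxes having slopes in $[0,1]$ and nodes $0=c_0<\dots<c_K=1$. The solver is still given by \eqref{osher}, and $W^\ell$ takes values in the nodes. The next lemma transfers counterexamples to smooth fluxes.

\begin{lemma}\label{lem:smooth}
If an equidistributed sequence is unbiased for all $\mathcal C^\infty$ fluxes satisfying (H), then it is unbiased for every such piecewise affine flux $f$.
\end{lemma}
\textbf{Proof.}
Extend the $f_i$ affinely beyond $[0,1]$, and mollify them with an even kernel of small radius $\eta$. This gives a smooth flux $\tilde f$ satisfying (H), with $\sigma(\tilde f)=\sigma(f)$. Let $\Sigma$ be the finite set of slopes of the chords of the $f_i$ between nodes. Given $\delta>0$, call $\theta$ \emph{exceptional} if $\mathrm{dist}(\theta,\Sigma)<\delta$.

Suppose that $\theta$ is not exceptional, and that $a\ge b$ are within $\eta$ of nodes $c\ge c'$. A maximizer of $\tilde f_i(u)-\theta u$ on $[b,a]$ is an endpoint or a critical point, so it lies within $\eta$ of a node in $[c',c]$. The values of $f_i(u)-\theta u$ at distinct nodes differ by at least $\delta\min_k(c_k-c_{k-1})$. Hence, if $\eta$ is small compared with this number,
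\begin{equation}\label{shadow}
|\tilde R_i(\theta;a,b)-R_i(\theta;c,c')|\le\eta .
\end{equation}
Let $b_\ell$ be the number of exceptional samples among the first $\ell$. Then
$$
W^\ell_{j+b_\ell}-\eta\le\tilde W_j^\ell\le W^\ell_{j-b_\ell}+\eta .
$$
This follows by induction, using \eqref{one} at exceptional samples, and \eqref{shadow} together with the monotonicity of $\tilde R_i$ at the others. Consequently $|\tilde M_n-M_n|\le b_{dn}+\eta dn$. By equidistribution,
$$
\limsup_{n\to\infty}|M_n/n-\sigma(f)|\le d\,(2\delta\,\#\Sigma+\eta).
$$
Let $\eta\to0$ and then $\delta\to0$.
\qed

For a piecewise affine flux, the $k$-th \emph{wave} is the interval $]c_{k-1},c_k[$, and its \emph{position} is $X_k\doteq\max\{j:W_j\ge c_k\}$. Then
$$
X_1\ge\dots\ge X_K,\qquad\sum_{j>0}W_j=\sum_k(c_k-c_{k-1})X_k .
$$
The waves at a given position form one jump. The \emph{speed} of a wave is the slope, on that wave, of the concave envelope of $f_i$ over this jump. By \eqref{osher}, a wave advances by one site if $\theta$ is less than its speed, and otherwise it stays in place.

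\begin{proposition}\label{pro:nec}
A sequence that is unbiased for all $\mathcal C^\infty$ fluxes $(f_1,\dots,f_d)$ satisfying (H) is $d$-equidistributed.
\end{proposition}
\textbf{Proof.}
Fix directions $i_1<\dots<i_k$ and numbers $a_1,\dots,a_k\in\,]0,1[$. In a given step, let $\xi_h$ be the sample used in the direction $i_h$. We show by induction on $k$ that the steps with $\xi_h<a_h$ for all $h$ have frequency $a_1\cdots a_k$. The case $k=d$ is the assertion. The fluxes in the other directions are taken to be zero, so that their sweeps do nothing.

For $k=1$ use $f_{i_1}(u)=a_1u$. In particular the sequence is equidistributed, and Lemma \ref{lem:smooth} applies. For $k\ge2$ take the nodes $0,c,1$ with $c=1-a_k$, and prescribe the slopes on the two waves as follows:
$$
f_{i_1}:\ (a_1,0),\qquad f_{i_h}:\ (a_h,1)\quad(1<h<k),\qquad f_{i_k}:\ (0,1).
$$
Set $\lambda_h\doteq f_{i_h}(1)-f_{i_h}(0)$, so that $\lambda_k=a_k$, and $Q_h\doteq\prod_{p\le h}\chi_{\{\xi_p<a_p\}}$.

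Suppose that $X_1=X_2$ at the beginning of a step. The flux $f_{i_1}$ is concave, so its sweep leaves $X_2$ fixed and produces $X_1-X_2=Q_1$. For $h\ge2$ the flux $f_{i_h}$ is convex, and there are two possibilities.
\begin{itemize}
\item If the waves are together, they form a shock, which advances exactly when $\xi_h<\lambda_h$.
\item If they are one site apart, the second wave advances. The first advances exactly when $h<k$ and $\xi_h<a_h$.
\end{itemize}
Thus $X_1-X_2=Q_h$ after the $h$-th of these sweeps if $h<k$, and the waves are together again after the last one. Their common displacement in the step is
$$
\Delta=\sum_{h=2}^k\Big[Q_{h-1}+(1-Q_{h-1})\,\chi_{\{\xi_h<\lambda_h\}}\Big].
$$
The mean of $\Delta$ on the unit cube is $\sigma(f)$, because Riemann solutions are conservative. By hypothesis, its average along the sequence is also $\sigma(f)$. On the other hand, $\Delta+Q_k$ is a linear combination of products of fewer than $k$ factors of the form $\chi_{\{\xi_h<a\}}$, with distinct indices $h$. By induction its average equals its mean. The same is then true of $Q_k$.
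\qed

In the plane only two fluxes are available. We use instead a long chain of waves, whose last member can gain ground only during an atypical run of samples.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:plane}.}
The sequence is equidistributed, so by Lemma \ref{lem:smooth} it suffices to find a piecewise affine flux for which it is biased. By assumption there is $N$ such that, among any $N$ consecutive samples, more than half are less than $\frac23$. Define $L_0=2$ and
$$
L_\ell\doteq\begin{cases}L_{\ell-1}-1&\text{if }\theta_\ell<\frac23\text{ and }L_{\ell-1}\ge3,\\ L_{\ell-1}+1&\text{otherwise.}\end{cases}
$$
Then $L_\ell\ge2$ and $L_\ell\equiv\ell\pmod 2$. If $L_\ell\ge N+2$, then $L_{\ell+N}<L_\ell$. Hence $L_\ell\le2N+1$ at multiples of $N$, and $L_\ell\le3N+1$ for all $\ell$.

Fix an odd $K\ge3N+1$ and the nodes $c_k=(2^k-1)/(2^K-1)$, so that each wave is twice as long as the previous one. On the $k$-th wave let $f_i$ have slope $1$ if $k+i$ is even, and slope $0$ if $k+i$ is odd. There is one exception: $f_2$ has slope $\frac23$ on the $K$-th wave. A wave of slope $0$ and the following wave together have a chord of slope $\frac23$. Therefore
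\begin{equation}\label{sig}
\sigma(f)=\frac43+\frac{c_1}3 .
\end{equation}

Call the $k$-th wave \emph{fast} in the $\ell$-th sweep if $k+\ell$ is even, and \emph{slow} otherwise. Taking concave envelopes, we find the following speeds. A fast wave that has the lowest index in its jump has speed $1$. A slow wave with $k<K$ that has the highest index in its jump has speed $0$. All other waves have speed $\frac23$.

Let $Y_k(\ell)$ be the position $X_k$ after $\ell$ sweeps, minus $\#\{h\le\ell:\theta_h<\frac23\}$, and put $Y_0=+\infty$. The only changes in the $\ell$-th sweep are
\begin{equation}\label{rules}
\begin{aligned}
Y_k&\mapsto\max\{Y_k-1,\,Y_{k+1}\}&&\text{for slow }k<K,&&\text{if }\theta_\ell<\tfrac23,\\
Y_k&\mapsto\min\{Y_k+1,\,Y_{k-1}\}&&\text{for fast }k,&&\text{if }\theta_\ell\ge\tfrac23 .
\end{aligned}
\end{equation}
In particular $Y_k\ge Y_K\ge0$. We claim that
\begin{equation}\label{barrier}
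Y_k(\ell)\le B_k(\ell)\doteq\max\big\{0,\lfloor(L_\ell-k)/2\rfloor\big\}.
\end{equation}
This holds for $\ell=0$. Note that $B_K\equiv0$, and that $k$ is fast exactly when $L_{\ell-1}-k$ is odd. The inductive step has three cases.
\begin{enumerate}
\item $\theta_\ell\ge\frac23$. No $B_k$ decreases. If $k$ is fast and $k<L_{\ell-1}$, then $B_k$ increases by one. If $k$ is fast and $k>L_{\ell-1}$, then $k\ge3$ and $B_{k-1}(\ell-1)=0$, so $Y_k(\ell)\le0$.
\item $\theta_\ell<\frac23$ and $L$ increases. No $Y_k$ increases and no $B_k$ decreases.
\item $\theta_\ell<\frac23$ and $L$ decreases. For fast $k$, and for $k=K$, neither $Y_k$ nor $B_k$ changes. For slow $k<K$ we have $B_k(\ell)=B_{k+1}(\ell-1)\ge B_k(\ell-1)-1$, and \eqref{rules} gives the bound.
\end{enumerate}
By \eqref{barrier} the $Y_k$ are bounded. Hence $M_n/n\to\frac43$, which differs from \eqref{sig}.
\qed

\section{Oblique shocks in gas dynamics}\label{sec:euler}

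We now prove Theorem \ref{thm:euler}, using the classical solution of the Riemann problem \cite[Chapter 18]{smoller}. It consists of a $1$-wave, a contact discontinuity and a $3$-wave. The tangential velocity jumps only at the contact. The specific entropy $s=\log(p/\rho^\gamma)$ is constant in rarefactions, and increases strictly when the gas crosses a shock. In this section constants may depend on $\gamma,U^+,P_0,\nu$.

For $P>p^+$, let $U[P,\nu]$ be the state with pressure $P$ behind a shock advancing into $U^+$ in the direction $\nu$. Let $c(P)$ and $z(P)$ be the speeds of the shock and of the gas behind it, relative to the gas ahead, and let $s(P)$ be the entropy behind it. These functions are continuous and strictly increasing. Moreover $0<z<c$, and $c$ exceeds the sound speed of $U^+$. We have $U^-=U[P_0,\nu]$ and $c(P_0)<\frac12$.

The excess of entropy over $s_0\doteq s(P_0)$ is measured by
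$$
\psi(U)\doteq\rho\,(s-s_0)_+ .
$$
The function $\rho(s-s_0)$ is concave in $U$ and nonpositive at $U^\pm$. Hence
\begin{equation}\label{psi}
\psi(U)\le C|U-V|,\qquad V\in\{U^-,U^+\}.
\end{equation}
Consider a Riemann solution without vacuum and with wave speeds in $]0,1[$. Integrating the balance law for $\psi$, as in Lemma \ref{lem:R}, gives
\begin{equation}\label{prod}
\int_0^1\psi\big(R_i(\theta;A,A')\big)\,d\theta=\psi(A')+(v_i\psi)(A)-(v_i\psi)(A')+\pi_i(A,A').
\end{equation}
Here the \emph{production} $\pi_i\ge0$ is the sum, over the shocks, of the mass flux times the increase of $(s-s_0)_+$. For the same solutions,
\begin{equation}\label{lip}
|R_i(\theta;A,A')-V|\le C\big(|A-V|+|A'-V|\big),\qquad V\in\{U^-,U^+\}.
\end{equation}
For $A,A'$ near $V$ this is Lax's local theory. Otherwise it follows from $|R_i|\le C(|A|+|A'|)$. To check this last bound, note that across a shock the density grows at most by the factor $\frac{\gamma+1}{\gamma-1}$. The middle velocity and the shock speeds lie in $]0,1[$, so by the Rankine--Hugoniot relations the pressure jump is at most a constant times the density. In a rarefaction the density and pressure do not exceed those of the adjacent datum, and the normal velocity lies between its velocity and the middle one.

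The next lemma shows that a shock of nearly the correct strength, once swept sideways, produces excess entropy.

\begin{lemma}\label{lem:corner}
There are $\eta,\pi_0>0$ and an interval $I'\subset\,]0,1[$ of positive length such that $P_0-\eta>p^+$, $z(P_0+\eta)<c(P_0-\eta)$, and the following holds. If $|P-P_0|\le\eta$, $\{i,i'\}=\{1,2\}$ and $\theta\in I'$, then
$$
U^*\doteq R_{i'}\big(\theta;U[P,e_i],U^+\big)\qquad\text{satisfies}\qquad\pi_i(U^*,U^+)\ge\pi_0 .
$$
\end{lemma}
\textbf{Proof.}
The states $U[P,e_i]$ and $U^+$ have the same velocity in the direction $i'$. Their Riemann problem in that direction is thus solved by a $1$-rarefaction, a contact and a $3$-shock, with middle pressure $p^*\in\,]p^+,P[$. The state $U^*$ between the rarefaction and the contact has pressure $p^*$, entropy $s(P)$ and $i$-th velocity $\frac12+z(P)$. It occupies an open interval of values of $\theta$, with right endpoint $\frac12+z(p^*)$. Take for $I'$ a compact subinterval of this interval for $P=P_0$, contained in $]\frac12,1[$.

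Now consider the problem $(U^*,U^+)$ in the direction $i$. The velocity is a decreasing function of the pressure along the $1$-wave curve of $U^*$, and an increasing one along the $3$-wave curve of $U^+$. At the pressure $p^*$ the first exceeds the second, because $z(P)>z(p^*)$. So the middle pressure is larger than $p^*$, and the $1$-wave is a shock. For $P=P_0$ it raises the entropy above $s_0$, whence $\pi_i(U^*,U^+)>0$. All the assertions follow by continuity in $P$.
\qed

Set $c_*\doteq c(P_0-\eta/2)$, and define
$$
I\doteq\big]\tfrac12+c(P_0-\eta),\ \tfrac12+c_*\big[\,,\qquad\alpha_0\doteq\min\Big\{1,\ \frac{c(P_0)}{c_*}-1\Big\}.
$$
Write $\nu=m/|m|$, where $m=(m_1,m_2)$ has coprime positive entries and $m_2/m_1<\alpha_0$. Then
\begin{equation}\label{angle}
(m_1+m_2)\,c_*<|m|\,c(P_0).
\end{equation}
After $\ell$ sweeps, the value on the cell $(j_1,j_2)$ depends only on $j=m_1j_1+m_2j_2$. Calling it $W_j^\ell$, we have
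$$
W_j^\ell=R_i\big(\theta_\ell;W^{\ell-1}_{j-m_i},W_j^{\ell-1}\big).
$$
The exact shock advances by $\sigma\doteq\frac12(m_1+m_2)+|m|c(P_0)$ sites per step. Set
$$
\mathcal E_n\doteq\sum_{j\le n\sigma}|W_j^{2n}-U^-|+\sum_{j>n\sigma}|W_j^{2n}-U^+| .
$$
For $n\eps\le1$, each nonzero term corresponds to at least $1/(C\eps)$ cells inside $B$, and only a bounded number of indices $j$ correspond to cells cut by the shock. Hence
$$
\mathcal E_n\le C\big(1+\eps^{-1}\|U^\eps(n\eps)-U(n\eps)\|_{L^1(B)}\big).
$$
Theorem \ref{thm:euler} therefore follows from the next statement, with $N=\lfloor1/\eps\rfloor$.

\begin{proposition}
Let $\mathcal A_N$ be the event that the first $2N$ sweeps are defined and $\mathcal E_n\le\delta N$ for all $n\le N$. Then $\limsup_{N\to\infty}\Prob(\mathcal A_N)\le C\delta$.
\end{proposition}
\textbf{Proof.}
We may assume that $\delta$ is small. Let $\tau$ be the largest $\ell\le2N$ such that the first $\ell$ sweeps are defined and $\mathcal E_n\le\delta N$ whenever $2n<\ell$. The event $\{\tau\ge\ell\}$ depends only on $\theta_1,\dots,\theta_{\ell-1}$, and $\tau=2N$ on $\mathcal A_N$. Let $\Pi_\ell$ be the sum of the productions of all the Riemann problems of the $\ell$-th sweep.

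\smallskip\noindent\emph{1. A small error allows little production.}
Put $\Psi_\ell\doteq\sum_j\psi(W_j^\ell)$. The sum is finite, and by \eqref{lip} it is bounded for fixed $N$. Summing \eqref{prod} over $j$ shows that, on $\{\tau\ge\ell\}$, the conditional mean of $\Psi_\ell-\Psi_{\ell-1}$ is $\Pi_\ell$. If $\tau\ge1$, then $W^\tau$ is obtained by at most two sweeps from a sequence with $\mathcal E_n\le\delta N$. So \eqref{lip} and \eqref{psi} give $\Psi_\tau\le C(\delta N+1)$, and this also holds if $\tau=0$. Therefore
\begin{equation}\label{upper}
\E\sum_{\ell\le\tau}\Pi_\ell=\E\,\Psi_\tau-\Psi_0\le C(\delta N+1).
\end{equation}

\noindent\emph{2. The front must often carry a strong shock.}
Let $X_\ell\doteq\max\{j:W_j^\ell\ne U^+\}$. The \emph{leading problems} of the $\ell$-th sweep are the pairs $(W^{\ell-1}_{j-m_i},U^+)$ with $X_{\ell-1}<j\le X_{\ell-1}+m_i$. Set $b_\ell=1$ if $\ell\le\tau$ and some leading problem has a $3$-shock with pressure at least $P_0-\eta/2$ behind it. Otherwise set $b_\ell=0$. Then $b_\ell$ depends only on $\theta_1,\dots,\theta_{\ell-1}$.

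If $\ell\le\tau$ and $b_\ell=0$, all waves in the leading problems are slower than $\frac12+c_*$. Hence, for $\ell\le\tau$,
$$
X_\ell-X_{\ell-1}\le m_i\big(b_\ell+\chi_{\{\theta_\ell<1/2+c_*\}}\big).
$$
Now $X_0\le0$, while on $\mathcal A_N$ we have $X_{2N}\ge N\sigma-1-\delta N/|U^--U^+|$. By \eqref{angle} and the law of large numbers there is $\kappa>0$, independent of the small number $\delta$, such that
\begin{equation}\label{often}
\sum_{\ell\le2N}b_\ell\ge\kappa N\qquad\text{on }\mathcal A_N,\text{ outside an event of probability }o(1).
\end{equation}

\noindent\emph{3. A strong leading shock causes production.}
Let $H_\ell$ be the event $\{\theta_\ell\in I,\ \theta_{\ell+1}\in I'\}$. We claim that, for a constant $\pi_*>0$,
\begin{equation}\label{hit}
\Pi_\ell+\Pi_{\ell+2}\ge\pi_*\qquad\text{if }b_\ell=1,\ \ H_\ell\text{ occurs and }\ell+2\le\tau .
\end{equation}
If some leading $3$-shock has pressure larger than $P_0+\eta$, then
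$$
\Pi_\ell\ge\rho^+c(P_0)\big(s(P_0+\eta)-s_0\big)>0 .
$$
Otherwise, take the largest $j$ whose leading problem has a $3$-shock faster than $\theta_\ell$. It exists because $b_\ell=1$ and $\theta_\ell\in I$, and the pressure $P$ of this shock satisfies $|P-P_0|\le\eta$. The contact has speed $\frac12+z(P)<\theta_\ell$. Hence $W_j^\ell=U[P,e_i]$, and all sites beyond $j$ carry $U^+$. Since $\theta_{\ell+1}\in I'$, the next sweep puts the state $U^*$ of Lemma \ref{lem:corner} at the site $j+m_{i'}$, again with $U^+$ at all sites beyond. Thus $\Pi_{\ell+2}\ge\pi_0$, and \eqref{hit} is proved.

\smallskip\noindent\emph{4. Comparison of the two bounds.}
The variables $b_\ell(\chi_{H_\ell}-|I||I'|)$ are bounded and have mean zero. They are uncorrelated when their indices differ by at least two. So their sum over $\ell\le2N$ has variance at most $CN$. By Chebyshev's inequality, \eqref{often} and \eqref{hit}, there is $\kappa'>0$ independent of $\delta$ such that
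$$
\sum_{\ell\le\tau}\Pi_\ell\ge\kappa'N\qquad\text{on }\mathcal A_N,\text{ outside an event of probability }o(1).
$$
Together with \eqref{upper}, this gives $\Prob(\mathcal A_N)\le C\delta/\kappa'+o(1)$.
\qed

\section{Conclusion}

It remains to assemble the proof of Theorem \ref{thm:main}.

\subsubsection*{Step 1.}
Assume (a). For $r>0$ let $v^r$ be the entropy solution with datum
$$
v^r(0,y)\doteq\sup_{|x-y|<r}\bar u(x).
$$
Since the scheme has finite propagation speed, $v^r$ dominates $u^*$ with margin $r$ at time $0$. Fix $T>0$, and apply Lemma \ref{lem:margin} $n$ times with $\tau=T/n$. The square of the margin decreases in total by $16d^2T^2/n$. For large $n$ the hypothesis of the lemma is therefore met each time, and the final margin is positive. In particular,
$$
u^*(T,y)\le v^r(T,y)\qquad\text{for a.e. }y .
$$

\subsubsection*{Step 2.}
As $r\to0$, $v^r(0,\cdot)\to\bar u$ at every point of continuity of $\bar u$, hence almost everywhere. Thus $v^r(T)\to u(T)$ in $L^1_{loc}$, and $u^*(T,\cdot)\le u(T,\cdot)$ almost everywhere, for every $T\ge0$.

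The substitution $u\mapsto1-u$ turns the equation and the scheme into those for the fluxes $-f_i(1-u)$, which again satisfy (H). So the corresponding lower limit is at least $u(T,\cdot)$ almost everywhere. It follows that $u^\eps(t_\eps,\cdot)\to u(T,\cdot)$ almost everywhere whenever $t_\eps\to T$. By dominated convergence and the continuity of $u$ in time, the convergence in $L^1_{loc}$ is uniform on bounded time intervals. This proves (b).

\subsubsection*{Step 3.}
Suppose that the sequence is not $d$-equidistributed. By Proposition \ref{pro:nec} it is biased for some $\mathcal C^\infty$ flux satisfying (H) in dimension $d$. For this flux and the datum \eqref{half}, $u^\eps(1)$ does not converge to $u(1)$. In particular (b) implies (a).
\qed

\begin{remark}
No sequence at all can serve for every system. For $d=2$ take $f_i'(u)=(u+i)/4$ and $g_i'(u)=uf_i'(u)$, and couple \eqref{cl} with $E_t+\sum_ig_i(u)_{x_i}=0$. This system has the strictly convex entropy $e^{-s}$, where $s\doteq E-u^2/2$. Start from $s=0$ and from $u$ given by \eqref{half}, discretized by point values.

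By the Rankine--Hugoniot relations, a shock from $u=1$ to $u=0$ with normal flux $f$ raises $s$ by $\int_0^1uf'\big/\int_0^1f'-\frac12$. This equals $\frac1{18}$ for $f_1$, $\frac1{30}$ for $f_2$, and $\frac1{24}$ for $f_1+f_2$. In the scheme $u$ remains a single jump, which crosses each cell at most once. So $s^\eps$ takes only the values $0,\frac1{18},\frac1{30}$, whatever the samples. The exact value in the region crossed by the shock is $\frac1{24}$.
\end{remark}

\begin{remark}
Some questions remain open. The necessity in Theorem \ref{thm:main} uses all dimensions. For a fixed $d\ge2$ we have shown that complete equidistribution is sufficient and that $d$-equidistribution is necessary, but we have not identified the exact condition. Theorem \ref{thm:euler} concerns independent samples, small rational slopes and convergence uniform in time. It does not cover arbitrary angles, or the van der Corput sampling used in \cite{colella}.
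\end{remark}

\begin{thebibliography}{99}
\bibitem{am} F. Ancona, A. Marson, A locally quadratic Glimm functional and sharp convergence rate of the Glimm scheme for nonlinear hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 455--487.
\bibitem{bs} G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.
\bibitem{bm} A. Bressan, A. Marson, Error bounds for a deterministic version of the Glimm scheme, \emph{Arch. Ration. Mech. Anal.} 142 (1998), 155--176.
\bibitem{cdo} S. Chen, J. Dick, A. B. Owen, Consistency of Markov chain quasi-Monte Carlo on continuous state spaces, \emph{Ann. Statist.} 39 (2011), 673--701.
\bibitem{chentsov} N. N. Chentsov, Pseudorandom numbers for modelling Markov chains, \emph{USSR Comput. Math. Math. Phys.} 7 (1967), 218--233.
\bibitem{chorin} A. J. Chorin, Random choice solution of hyperbolic systems, \emph{J. Comput. Phys.} 22 (1976), 517--533.
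\bibitem{colella} P. Colella, Glimm's method for gas dynamics, \emph{SIAM J. Sci. Statist. Comput.} 3 (1982), 76--110.
\bibitem{cm} M. Crandall, A. Majda, The method of fractional steps for conservation laws, \emph{Numer. Math.} 34 (1980), 285--314.
\bibitem{daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{gh} T. Gallou\"et, O. Hurisse, Some theoretical results for the convergence of a Glimm-like scheme, \emph{SMAI J. Comput. Math.} 11 (2025), 585--606.
\bibitem{ghk} T. Gallou\"et, O. Hurisse, S. Kokh, Convergence of a multidimensional Glimm-like scheme for the transport of fronts, \emph{IMA J. Numer. Anal.}, doi:10.1093/imanum/drab053.
\bibitem{giga} Y. Giga, Viscosity solutions with shocks, \emph{Comm. Pure Appl. Math.} 55 (2002), 431--480.
\bibitem{glimm} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, \emph{Comm. Pure Appl. Math.} 18 (1965), 697--715.
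\bibitem{knuth} D. E. Knuth, \emph{The Art of Computer Programming}, Vol. 2, 3rd ed., Addison-Wesley, 1997.
\bibitem{kru} S. N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR Sb.} 10 (1970), 217--243.
\bibitem{kuz} N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, \emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.
\bibitem{liu} T.-P. Liu, The deterministic version of the Glimm scheme, \emph{Comm. Math. Phys.} 57 (1977), 135--148.
\bibitem{lucier} B. J. Lucier, Error bounds for the methods of Glimm, Godunov and LeVeque, \emph{SIAM J. Numer. Anal.} 22 (1985), 1074--1081.
\bibitem{mb} S. Modena, S. Bianchini, Convergence rate of the Glimm scheme, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 11 (2016), 235--300.
\bibitem{roe} P. L. Roe, Discontinuous solutions to hyperbolic systems under operator splitting, ICASE Report 87-64, 1987.
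\bibitem{smoller} J. Smoller, \emph{Shock Waves and Reaction-Diffusion Equations}, 2nd ed., Springer, 1994.
\end{thebibliography}

\end{document}
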